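\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathfrak X}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Quasi-greedy Systems in $l_1$]{Quasi-greedy Systems in $l_1$ Which Are Not Bases in Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For each $\epsilon>0$ we construct a sequence in $l_1$ which is quasi-greedy with
constant $1+\epsilon$ and whose closed linear span fails the approximation property.
We also construct an almost greedy system for $l_1$ itself which is not a Schauder
basis in any order. These examples strengthen a theorem of Dilworth and Mitra, and they
settle the Banach space case of a problem of Albiac, Ansorena, Bern\'a and Wojtaszczyk.
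\end{abstract}
\maketitle

\section{Introduction}

All spaces are real. We write $e_i$ for the coordinate vectors of $l_1(I)$ and
$\one_A$ for the indicator function of a set $A$. Our subject is a notion due to
Konyagin and Temlyakov \cite{KT}, in the generality given to it by Wojtaszczyk \cite{W}.

\begin{definition}
A {\it system\/} for a Banach space $\X$ is a countable biorthogonal family
$(x_i,x_i^*)_{i\in I}$ such that $[x_i]=\X$ and both $\{x_i\}$ and $\{x_i^*\}$ are
bounded. For finite $A\subset I$, put $S_Ax=\sum_{i\in A}x_i^*(x)x_i$. The set $A$ is
{\it greedy\/} for $x$ if $|x_i^*(x)|\ge|x_k^*(x)|$ for all $i\in A$ and $k\notin A$.
We write $\G_m(x)$ for any vector $S_Ax$ with $A$ greedy for $x$ and $|A|=m$. The system is
{\it quasi-greedy with constant $C$\/} if always
$$
  \|\G_m(x)\|\le C\|x\|.
$$
A quasi-greedy system is {\it almost greedy\/} if the norms of $\sum_{i\in A}x_i$ and
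$\sum_{i\in B}x_i$ are uniformly comparable for $|A|=|B|$ (see \cite[Theorem~3.3]{DKKT}).
\end{definition}

\begin{remark}
For a quasi-greedy system, $\G_m(x)\to x$ for every $x$ \cite[Theorem~1]{W}. Such a
system is therefore a Markushevich basis, and recent papers simply call it a
quasi-greedy basis.

Bounds for $\G_m(x)$ and $x-\G_m(x)$ need only be checked on the linear span of the
$x_i$. Indeed, let $A$ be greedy for $x$, and let $y$ in the span tend to $x$. If we increase
the moduli of the coefficients of $y$ on $A$ by $2\sup_i|x_i^*(x-y)|$, then $A$
is greedy for the resulting vectors, which still tend to $x$.
\end{remark}

Dilworth and Mitra \cite{DM} proved that the Lindenstrauss sequence
$e_i-\frac12(e_{2i+1}+e_{2i+2})$ in $l_1$, whose closed span has no unconditional
basis, is quasi-greedy with constant~$3$. They deduced that $l_1$ has a conditional
quasi-greedy basis, that is, one which ceases to be a Schauder basis in {\it some\/}
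order. Dilworth, Kalton and Kutzarova \cite{DKK} later found a general method for
producing such bases. Albiac, Ansorena and Wojtaszczyk \cite[Theorem~4.5]{AAW}
extended the theorem of \cite{DM} to trees with arbitrary branching and to $l_p$, $0<p<1$.
As far as we know, no constant below $2$ has been recorded for these Lindenstrauss
sequences.

All of these examples are Schauder bases of their closed spans. Whether a quasi-greedy system
can fail to be a Schauder basis in {\it every\/} order is asked in \cite{AABW} and again
in \cite[Problem~14]{AAT}. This is known to happen for the weaker notion of a truncation
quasi-greedy system \cite{AABBL}. Quasi-greedy examples were found recently in
spaces which are not locally convex \cite{AABB,ABM}, but we know of no earlier example in a
Banach space. For every $\epsilon>0$ we shall obtain the following.
\begin{itemize}
\item[(a)] There is a sequence in $l_1$ which is quasi-greedy with constant $1+\epsilon$ and whose
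closed span fails the approximation property, and so has no Schauder basis at all
(Theorem~\ref{th:ap}).
\item[(b)] The space $l_1$, in its usual norm, has an almost greedy system which satisfies
$\|x-\G_m(x)\|\le(1+\epsilon)\|x\|$ and is not a Schauder basis in any order
(Theorem~\ref{th:l1}).
\end{itemize}
The final Remark gives conditional Schauder bases with the same constants. One cannot
take $\epsilon=0$ in (a), since constant $1$ forces unconditionality \cite{AA}: if $x$
and $y$ have disjoint finite supports with respect to the system, the convex function
$t\mapsto\|x+ty\|$ then has a local, hence global, minimum at $0$.

The proof of (a) uses Enflo's trace method \cite{E}. The idea of taking mixed norms over
incompatible partitions comes from Szankowski's subspaces of $l_p$ without the
approximation property \cite{Sz}, and the weights are modelled on the conditional
quasi-greedy basis of \cite{KT}. For (b) we place a signed Lindenstrauss sequence on
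expander graphs; the same signs occur in the study of quantum graphs \cite{HSW}. We
shall need three known results.

\begin{fact}
Let $q$ be a prime with $q\equiv1\pmod4$.
\begin{itemize}
\item[1)] For $1\le p\le r\le2$, the space $L_r$ embeds isometrically into $L_p$
{\rm(\cite{BDK})}.
\item[2)] There are $\eta>0$ and finite $(q+1)$-regular graphs of arbitrarily large
girth in which each set $U$ of at most half of the vertices is joined to its complement
by at least $\eta|U|$ edges {\rm(\cite{LPS})}.
\item[3)] There is a square matrix $C$ of order $q+1$, with zeros on the diagonal and
entries $\pm1$ elsewhere, such that $q^{-1/2}C$ is orthogonal {\rm(\cite{P})}.
\end{itemize}
\end{fact}

\section{Results}

We begin with the index set for example (a). For $n\ge1$, let
$$
  M_n=2^{n^8},\qquad m_n=\sum_{k=1}^nk^8\ge\frac{n^9}9,\qquad
  H_n=\sum_{i=1}^{M_n}\frac1i\ge\frac{n^8}2 .
$$
Let $\Omega_n=\{0,1\}^{n^8}\times\{1,\dots,M_n\}$, and let $\pi_n$ be the probability
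on $\Omega_n$ which gives mass $(M_nH_ni)^{-1}$ to each point with last entry $i$. Put
$$
  \Gamma_n=\Omega_1\times\dots\times\Omega_n,\qquad \nu_n=\pi_1\times\dots\times\pi_n,
$$
and let $\Gamma$ be the disjoint union of the $\Gamma_n$. A point of $\Gamma_n$ consists
of $m_n$ binary digits, numbered in their natural order, and $n$ integers
$i_1,\dots,i_n$. We write the points of $\Gamma_{n+1}$ as $\gamma\omega$, with
$\gamma\in\Gamma_n$ and $\omega\in\Omega_{n+1}$.

Next, let $\Lambda_n=\Omega_{n+1}\times\{-1,1\}$ and $L_n=|\Lambda_n|=2M_{n+1}^2$ for
$n\ge1$, and let $\Lambda_0=\emptyset$. There are a constant $K$ and sets
$R_\lambda\subseteq\{1,\dots,m_n\}$ ($n\ge1$, $\lambda\in\Lambda_n$) such that
\begin{equation}\label{eq:sets}
  L_nM_n2^{-|R_\lambda\setminus R_\mu|/4}\le K
\end{equation}
whenever $\lambda\in\Lambda_n$, $\mu\in\Lambda_{n-1}\cup\Lambda_n\cup\Lambda_{n+1}$ and
$\mu\ne\lambda$. To see this, choose the sets independently and uniformly at random.
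The numbers $1,\dots,m_n$ fall into $R_\lambda\setminus R_\mu$ independently, each with
probability at least $1/4$. So $2^{-|R_\lambda\setminus R_\mu|/4}$ has expectation at
most $\xi^{m_n}$, where $\xi=(3+2^{-1/4})/4<1$. The sum of all the left-hand sides of
\eqref{eq:sets} therefore has expectation at most
$$
  \sum_n3L_{n+1}L_n^2M_n\xi^{m_n}\le\sum_n2^{O(n^8)}\xi^{n^9/9}<\infty .
$$
We fix a choice for which that sum is finite.

Each $\lambda=(\omega,\sigma)\in\Lambda_n$ gives a way of writing $\gamma\in\Gamma_n$ as
a triple $(s,t,i)$. Here $s$ lists the digits of $\gamma$ in the positions $R_\lambda$,
$i$ is the last integer $i_n$, and $t$ lists all the other entries. For
$f:\Gamma_n\to\mathbb R$, define the lattice norms
\begin{align*}
  U_\lambda(f)&=\sum_s\Bigl(\sum_t\Bigl(\sum_i|f(s,t,i)|^2\Bigr)^{2/3}\Bigr)^{3/4},\\
  W_\lambda(f)&=\sum_s\Bigl(\sum_t\sum_i i^{-1/3}|f(s,t,i)|^{4/3}\Bigr)^{3/4}.
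\end{align*}
Since $\sum_{i\in J}i^{-1/3}\le\frac32|J|^{2/3}$ for every finite $J\subset\mathbb N$, we have
\begin{equation}\label{eq:indicator}
  W_\lambda(\one_E)\le2U_\lambda(\one_E)\qquad(E\subseteq\Gamma_n).
\end{equation}
Since $\|\cdot\|_2\le\|\cdot\|_{4/3}$ and $i^{-1/3}\le1$, we also have
\begin{equation}\label{eq:upper}
  \max\{U_\lambda(f),W_\lambda(f)\}\le\sum_s\|f(s,\cdot,\cdot)\|_{4/3}.
\end{equation}

Fix $0<\delta\le1$, and let $a:\Gamma\to\mathbb R$ be finitely supported. Given
$\lambda=(\omega,\sigma)\in\Lambda_n$, define two functions on $\Gamma_n$ by
$a'(\gamma)=a(\gamma)$ and $a''(\gamma)=a(\gamma\omega)$. Set
\begin{gather*}
  N_\lambda(a)=U_\lambda(a')+U_\lambda(a'')+\delta W_\lambda(a'+\sigma a''),\\
  \|a\|=\sum_{n=1}^\infty\frac1{L_n}\sum_{\lambda\in\Lambda_n}N_\lambda(a).
\end{gather*}
Let $\X$ be the completion under this norm, and let $x_\gamma=\one_{\{\gamma\}}$. Then
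$\|x_\gamma\|\le4$ and $\|a\|\ge\|a\|_\infty$. Hence the $x_\gamma$ and the coordinate
functionals $x_\gamma^*$ form a system for $\X$, with $\|x_\gamma^*\|\le1$.

By part 1) of the Fact, $l_{4/3}$ and $l_{4/3}(l_2)$ embed isometrically into
$L_{4/3}$, and hence into $L_1$. So each $U_\lambda$ and each $W_\lambda$ is the norm of
a finite-dimensional subspace of $L_1$. By approximation with simple functions, such a
subspace is $(1+\delta)$-isomorphic to a subspace of $l_1$. Now $\X$ is isometric to a
subspace of an $l_1$-sum of these spaces, so $\X$ too is $(1+\delta)$-isomorphic to a
subspace of $l_1$. As $\delta$ is arbitrary, the second assertion of the next theorem
follows from the first.

\begin{theorem}\label{th:ap}
The space $\X$ fails the approximation property, and the system $\{x_\gamma\}$ satisfies
\begin{equation}\label{eq:main}
  \max\{\|\G_m(x)\|,\|x-\G_m(x)\|\}\le(1+2\delta)\|x\|\qquad(x\in\X,\ m\in\mathbb N).
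\end{equation}
Consequently, for every $\epsilon>0$, some closed subspace of $l_1$ without the approximation
property has a system which satisfies \eqref{eq:main} with constant $1+\epsilon$ in the
norm of $l_1$.
\end{theorem}

\begin{proof}
Let $a$ be finitely supported, let $A\ne\emptyset$ be greedy for $a$, and put
$\tau=\min_{\gamma\in A}|a(\gamma)|$. Let $b$ be either $\one_Aa$ or $a-\one_Aa$. Given
$\lambda=(\omega,\sigma)\in\Lambda_n$, put $E'=A\cap\Gamma_n$ and
$E''=\{\gamma\in\Gamma_n:\gamma\omega\in A\}$. At each $\gamma\in\Gamma_n$ we have
\begin{equation}\label{eq:pointwise}
  |b'+\sigma b''|\le|a'+\sigma a''|+\tau\one_{E'}+\tau\one_{E''}.
\end{equation}
Indeed, if both or neither of $\gamma$ and $\gamma\omega$ lie in $A$, the left side is
$0$ or $|a'+\sigma a''|$. If exactly one lies in $A$, then $|a|\le\tau$ at the other,
and the left side is at most $|a'+\sigma a''|+\tau$. Since $\tau\one_{E'}\le|a'|$ and
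$\tau\one_{E''}\le|a''|$, it follows from \eqref{eq:indicator} that
$$
  W_\lambda(b'+\sigma b'')\le W_\lambda(a'+\sigma a'')+2U_\lambda(a')+2U_\lambda(a'').
$$
As $|b|\le|a|$, we get $N_\lambda(b)\le(1+2\delta)N_\lambda(a)$. This proves \eqref{eq:main}.

We turn to the approximation property. Fix $\lambda=(\omega,\sigma)\in\Lambda_n$, a
value $t_0$ of the corresponding variable $t$, and signs $\theta_{s,i}=\pm1$. Let
$D=2^{|R_\lambda|}$ be the number of values of $s$. Define $h$ on $\Gamma_n$ by
$h(s,t_0,i)=\theta_{s,i}\,i^{-1/2}$ and $h(s,t,i)=0$ for $t\ne t_0$. Set
$$
  g=\sum_{\gamma\in\Gamma_n}h(\gamma)(x_\gamma-\sigma x_{\gamma\omega})
  \quad\text{and}\quad
  g^*=\sum_{\gamma\in\Gamma_n}h(\gamma)(x_\gamma^*+\sigma x_{\gamma\omega}^*).
$$
H\"older's inequality in the variable $i$, with exponents $4$ and $4/3$, gives
$|g^*(a)|\le H_n^{1/4}W_\lambda(a'+\sigma a'')$. Thus
\begin{equation}\label{eq:gstar}
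  \|g^*\|\le\delta^{-1}L_nH_n^{1/4}.
\end{equation}

To estimate $\|g\|$, note first that the last term of $N_\lambda(g)$ vanishes, so that
$N_\lambda(g)=2DH_n^{1/2}$. Now let $\mu\ne\lambda$. We have $N_\mu(g)=0$ unless
$\mu\in\Lambda_{n-1}\cup\Lambda_n\cup\Lambda_{n+1}$, so suppose that $\mu$ lies in this
set. The vector $g$ is a sum of $2M_n$ functions $f$, each bounded by $1$ and supported
on a subset of $\Gamma_n$ or of $\Gamma_{n+1}$ on which only the digits in the positions
$R_\lambda$ vary. For such an $f$, at most one of the functions $f'$, $f''$ formed with
respect to $\mu$ is nonzero. Its support has at most $D$ points, and on this support the
variable $s$ belonging to $\mu$ takes at most $2^{|R_\lambda\cap R_\mu|}$ values. By
\eqref{eq:upper} and H\"older's inequality,
$$
  N_\mu(f)\le2\cdot2^{|R_\lambda\cap R_\mu|/4}D^{3/4}
          =2D\,2^{-|R_\lambda\setminus R_\mu|/4}.
$$
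Hence $N_\mu(g)\le4KD/L_n$ by \eqref{eq:sets}. Adding the contributions of the three
levels, we obtain
\begin{equation}\label{eq:g}
  \|g\|\le(2H_n^{1/2}+12K)D/L_n .
\end{equation}
Let $F_n$ be the finite set of all the vectors $\|g^*\|g/(DH_n)$, as
$\lambda\in\Lambda_n$, $t_0$ and the signs vary. By \eqref{eq:gstar} and \eqref{eq:g},
\begin{equation}\label{eq:small}
  \max_{z\in F_n}\|z\|\le\delta^{-1}(2+12K)H_n^{-1/4}=O(n^{-2}).
\end{equation}

For a bounded operator $Q$ on $\X$, put
$$
  \beta_n(Q)=\sum_{\gamma\in\Gamma_n}\nu_n(\gamma)\,x_\gamma^*(Qx_\gamma).
$$
Under $\nu_n$, the conditional probability of $(s,i)$ given $t=t_0$ is $(DH_ni)^{-1}$.
So if we fix $\lambda$, average $g^*(Qg)/(DH_n)$ over the signs $\theta_{s,i}$, and
integrate $t_0$ against the $\nu_n$-distribution of $t$, the result is
$$
  \sum_{\gamma\in\Gamma_n}\nu_n(\gamma)\,
  (x_\gamma^*+\sigma x_{\gamma\omega}^*)\bigl(Q(x_\gamma-\sigma x_{\gamma\omega})\bigr).
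$$
Averaging over $\sigma=\pm1$ removes the mixed terms. Integrating $\omega$ against
$\pi_{n+1}$ then gives $\beta_n(Q)-\beta_{n+1}(Q)$. Therefore
\begin{equation}\label{eq:trace}
  |\beta_n(Q)-\beta_{n+1}(Q)|\le\max_{z\in F_n}\|Qz\|.
\end{equation}
By \eqref{eq:small}, the set
$$
  Z=\{0\}\cup\{x_\gamma:\gamma\in\Gamma_1\}\cup\bigcup_{n\ge1}n^{3/2}F_n
$$
is compact. Since $1+\sum n^{-3/2}<4$, inequality \eqref{eq:trace} yields
$|\beta_n(Q)|\le4\sup_{z\in Z}\|Qz\|$ for all $n$ and $Q$.

If $Q=y^*(\cdot)y$ has rank one, then
$|\beta_n(Q)|\le4\|y^*\|\max_{\gamma\in\Gamma_n}|x_\gamma^*(y)|$. This tends to $0$,
because $y$ is a limit of finitely supported vectors and $\|x_\gamma^*\|\le1$. On the
other hand, $\beta_n(\mathrm{Id})=1$. Every operator $Q$ of finite rank thus satisfies
$$
  4\sup_{z\in Z}\|z-Qz\|\ge\lim_n|\beta_n(\mathrm{Id}-Q)|=1,
$$
and $\X$ fails the approximation property.
\end{proof}

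\begin{remark}
If we do not ask for a subspace of $l_1$, the system can be made almost greedy. Use
instead the norm $\|a\|=\|a\|_2+\delta\sup_\lambda\widetilde W_\lambda(a'+\sigma a'')$, where
$$
  \widetilde W_\lambda(f)=2^{-|R_\lambda|/2}\max_t\sum_{s,i}i^{-1/2}|f(s,t,i)|.
$$
From $\sum_{i\in J}i^{-1/2}\le2|J|^{1/2}$ and the Cauchy--Schwarz inequality in $s$, we get
$\widetilde W_\lambda(\one_E)\le2|E|^{1/2}$. Hence
$|E|^{1/2}\le\|\one_E\|\le(1+4\delta)|E|^{1/2}$ for finite $E\subset\Gamma$, and
\eqref{eq:pointwise} gives \eqref{eq:main} with constant $1+4\delta$. For
$\mu\ne\lambda$, each of the $2M_n$ pieces of $g$ contributes at most
$2^{|R_\lambda\cap R_\mu|/2}$ to the $\widetilde W_\mu$ term. So
$\|g\|\le(2DH_n)^{1/2}+KD^{1/2}$ by \eqref{eq:sets}, while
$\|g^*\|\le\delta^{-1}D^{1/2}$. The vectors in $F_n$ now have norm $O(H_n^{-1/2})$, and
the approximation property fails exactly as before.
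\end{remark}

Example (b) requires a supply of quasi-greedy sequences which does not depend on any
ordering of the index set. This is provided by the next theorem. Its proof borrows
Stampacchia's device, from elliptic equations, of testing against a truncation of the
solution.

\begin{theorem}\label{th:P}
Let $I$ be countable, let $0\le\rho<1$, and let $P$ be a linear operator on $l_1(I)$ with
$$
  \|Pa\|_1\le\|a\|_1\quad\text{and}\quad\|Pa\|_2\le\rho\|a\|_2\qquad(a\in l_1(I)).
$$
Then the vectors $x_i=e_i-Pe_i$ form an almost greedy system for their closed span, and
$$
  \|x-\G_m(x)\|_1\le(1-\rho)^{-1}\|x\|_1 .
$$
If $P$ preserves the $l_1$ norm, the same bound holds for $\|\G_m(x)\|_1$.
\end{theorem}

\begin{proof}
Let $T=\mathrm{Id}-P$, let $a$ be finitely supported, and put $x=Ta=\sum a_ix_i$. We have
$\|x_i\|_1\le2$ and $(1-\rho)\|a\|_2\le\|x\|_2\le\|x\|_1$, so the $x_i$ and their
coefficient functionals form a system.

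Let $A\subset I$ be any finite set. Put $B=I\setminus A$, $y=\one_Aa$ and $z=\one_Ba$, so
that $S_Ax=Ty$. Since $\one_ATy=y-\one_APy=\one_Ax+\one_APz$, we have
\begin{equation}\label{eq:out}
  \|\one_BPy\|_1\le\|y\|_1-\|\one_APy\|_1\le\|\one_ATy\|_1
  \le\|\one_Ax\|_1+\|\one_APz\|_1 .
\end{equation}
But $Tz=\one_Bx+\one_BPy-\one_APz$, and so
\begin{equation}\label{eq:rest}
  \|x-S_Ax\|_1\le\|x\|_1+2\|\one_APz\|_1 .
\end{equation}
If $P$ preserves the $l_1$ norm, then $\|Pa\|_1=\|Py\|_1+\|Pz\|_1$, which forces
$|Pa|=|Py|+|Pz|$ coordinatewise. In that case
$$
  \|\one_Bx\|_1\ge\|\one_BPa\|_1-\|z\|_1=\|\one_BPy\|_1-\|\one_APz\|_1 .
$$
As $\|Ty\|_1=\|\one_ATy\|_1+\|\one_BPy\|_1$, this and the last inequality in \eqref{eq:out} give
\begin{equation}\label{eq:head}
  \|S_Ax\|_1\le\|x\|_1+2\|\one_APz\|_1 .
\end{equation}

Now suppose that $A\ne\emptyset$ is greedy for $x$. We may assume that
$\tau=\min_{i\in A}|a_i|>0$, since otherwise $S_Ax=x$. Let
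$c=\tau\operatorname{sgn}y+z$ (with $\operatorname{sgn}0=0$) and $b=a-c$. Then
$\|c\|_\infty\le\tau$ and $\langle c,b\rangle=\tau\|b\|_1\ge\langle c,Pb\rangle$. Therefore
\begin{equation}\label{eq:energy}
\begin{split}
  \tau\|x\|_1&\ge\langle c,Tb\rangle+\langle c,Tc\rangle\\
  &\ge(1-\rho)\|c\|_2^2=(1-\rho)\bigl(\tau^2|A|+\|z\|_2^2\bigr).
\end{split}
\end{equation}
It follows that
$$
  2\|\one_APz\|_1\le2\rho|A|^{1/2}\|z\|_2
  \le\frac\rho\tau\bigl(\tau^2|A|+\|z\|_2^2\bigr)\le\frac\rho{1-\rho}\|x\|_1 .
$$
Substituting in \eqref{eq:rest} and \eqref{eq:head} gives the two bounds. Finally,
\eqref{eq:energy} with $a=\one_A$ shows that
$(1-\rho)|A|\le\|\sum_{i\in A}x_i\|_1\le2|A|$, so the system is almost greedy.
\end{proof}

\begin{theorem}\label{th:l1}
For every $\epsilon>0$, there is an almost greedy system for $l_1$ which satisfies
$$
  \|x-\G_m(x)\|_1\le(1+\epsilon)\|x\|_1\qquad(x\in l_1,\ m\in\mathbb N)
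$$
and which is not a Schauder basis in any order.
\end{theorem}

\begin{proof}
Choose a prime $q\equiv1\pmod4$ with $(1-q^{-1/2})^{-1}\le1+\epsilon$. For each $n$,
take a graph as in part 2) of the Fact whose girth exceeds $2n$. Let $V_n$ be its set of
vertices and $I_n$ its set of directed edges, so that $|I_n|=(q+1)|V_n|$. Let $I$ be the
disjoint union of the $I_n$. For each vertex $v$, let $C_v$ be a copy of the matrix in
part 3) of the Fact, with rows and columns indexed in the same way by the neighbours of
$v$. Define
$$
  Pe_{(u,v)}=\frac1q\sum_{w\text{ adjacent to }v}C_v(u,w)\,e_{(v,w)} .
$$
These vectors have norm $1$ in $l_1(I)$. The operator $q^{1/2}P$ maps the span of the
edges entering $v$ onto the span of the edges leaving $v$, preserving the $l_2$ norm.
So Theorem~\ref{th:P} applies with $\rho=q^{-1/2}$. Moreover, $T=\mathrm{Id}-P$ maps each
finite-dimensional space $l_1(I_n)$ injectively into itself, hence onto itself. Thus the
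$x_i=Te_i$ form an almost greedy system for the whole of $l_1(I)$, with the required
constant.

Now enumerate $I$ in any way, and fix $n$. Some initial segment meets $I_n$ in a set $A$
with $|A|=|I_n|/2$, and the corresponding partial sum operator agrees with $S_A$ on
$l_1(I_n)$. It suffices to bound the norm of $S_A$ on $l_1(I_n)$ from below by a quantity
which tends to infinity with $n$.

A {\it step at $v$\/} is a pair of edges $((u,v),(v,w))$ with $w\ne u$. Call it a
{\it crossing\/} if exactly one of its two edges lies in $A$. Let $V'\subseteq V_n$ be
the set of vertices at which there is a crossing. Since $q+1\ge3$, any two directed edges
incident to $v$ are linked by a chain of steps at $v$. So $V_n\setminus V'$ splits into a
set $V^+$ of vertices all of whose incident edges lie in $A$, and a set $V^-$ of vertices
none of whose incident edges do. Counting outgoing edges gives $|V^\pm|\le|V_n|/2$. No
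edge joins $V^+$ to $V^-$, so the expansion property yields
$$
  \eta(|V_n|-|V'|)=\eta|V^+|+\eta|V^-|\le(q+1)|V'| .
$$
There are $q(q+1)|V_n|$ steps in all. Hence the proportion of crossings among them is at
least
$$
  \kappa=\frac{\eta}{q(q+1)(q+1+\eta)} .
$$

Consider the random walk $j_0,j_1,\dots,j_n$ on $I_n$ in which $j_0$ is uniformly
distributed and each step is chosen uniformly among the $q$ available ones. Every edge has $q$
successors and $q$ predecessors, so each pair $(j_{k-1},j_k)$ is uniformly distributed
over all the steps. We can therefore fix $j\in I_n$ such that the walk started at $j$ makes
on average at least $\kappa n$ crossings. Let
$$
  a=\sum_{k=0}^{n-1}P^ke_j\quad\text{and}\quad x=Ta=e_j-P^ne_j .
$$
Then $\|x\|_1\le2$, and
\begin{align*}
  S_Ax-\one_Ax&=\one_APa-P(\one_Aa)\\
  &=\sum\pm q^{-k}\bigl(\one_A(j_k)-\one_A(j_{k-1})\bigr)e_{j_k},
\end{align*}
where the sum runs over all walks $j=j_0,j_1,\dots,j_k$ with $1\le k\le n$. Because the
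girth exceeds $2n$, distinct walks in this sum end at distinct edges. The norm of the sum
is thus exactly the expected number of crossings. We conclude that
$\|S_Ax\|_1\ge\kappa n-2$, where $\kappa$ does not depend on $n$.
\end{proof}

\begin{remark}
Theorem~\ref{th:P} also improves the constant of \cite{DM} within the class of Schauder
bases. For an integer $d\ge2$, let
$$
  Pe_i=\frac1d(e_{di+1}+\dots+e_{di+d})\qquad(i\in\mathbb N).
$$
Then $\{x_i\}$ is a Lindenstrauss sequence of the kind studied in \cite{AAW}, and $d=2$
gives the sequence of \cite{DM}. Here $P$ preserves the $l_1$ norm and $\rho=d^{-1/2}$.
So $\{x_i\}$ is quasi-greedy with constant $(1-d^{-1/2})^{-1}$, which tends to $1$ as
$d\to\infty$. It is a monotone basic sequence by \eqref{eq:head}, since $\one_APz=0$ when
$A$ is an initial segment. It is conditional because the $P^ke_1$ have disjoint supports and
$$
  \biggl\|T\sum_{k=0}^{2n-1}P^ke_1\biggr\|_1=2,\qquad
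  \biggl\|T\sum_{k=0}^{n-1}P^{2k}e_1\biggr\|_1=2n .
$$

Now replace $P$ by the direct sum, over $N\ge1$, of the nilpotent operators
$\one_{\{1,\dots,N\}}P$ on $l_1^N$. The new vectors $x_i$ span
$(\sum\oplus\,l_1^N)_1=l_1$. In their natural order they form a Schauder basis, by
\eqref{eq:rest}, and the vectors displayed above show that it is conditional. Thus, for every
$\epsilon>0$, the space $l_1$ in its usual norm has a conditional almost greedy Schauder basis with
$\|x-\G_m(x)\|_1\le(1+\epsilon)\|x\|_1$.
\end{remark}

\end{document}
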